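\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title{A short proof of a local-to-global principle for zero-cycles on the square of a CM elliptic curve}
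\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be an elliptic curve over an imaginary quadratic field $K$, with complex multiplication by $\OO_K$, and let $p=\pi\bar\pi$ be a split prime dividing the number of points of $E$ modulo $\pi$. Wills showed that one locally non-trivial symbol over $K(E[\pi])$ yields infinitely many quadratic extensions of that field over which the Albanese kernel of $E\times E$ satisfies a non-trivial local-to-global principle at $p$. We give a short proof, with a closed formula for the extensions. The necessary results on zero-cycles over local fields are proved along the way, from local class field theory and standard facts on good reduction.
\end{abstract}

\section{Introduction}

Let $Y$ be a smooth projective geometrically connected variety over a number field. Global reciprocity forces every zero-cycle on $Y$, viewed as a family of local zero-cycles, to be orthogonal to $\Br(Y)$. Conjecture (E), which originates with Colliot-Th\'el\`ene and Sansuc and with Kato and Saito, predicts that this is the only constraint once the Chow groups are completed; see \cite{CT95,Wit12}. Much of the evidence in dimension at least two comes from rationally connected varieties and from fibrations \cite{Lia13,HW16}. Far less is known for abelian surfaces.

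We consider the part of the conjecture that concerns one prime $p$ and the Albanese kernel $F^2\subseteq\CH_0$. For $Y$ over a totally imaginary field $L$, it asks for exactness of the complex
\begin{equation}\label{eq:complex}
\varprojlim_n F^2(Y)/p^n\xrightarrow{\ \Delta\ }\varprojlim_n F^2_{\mathbb A}(Y)/p^n\xrightarrow{\ \varepsilon\ }\Hom(\Br(Y),\Q/\Z),
\end{equation}
where $F^2_{\mathbb A}(Y)=\prod_w F^2(Y_{L_w})$ and $w$ runs over the finite places of $L$. If $\Delta$ is surjective, then $\varepsilon=0$ and \eqref{eq:complex} is exact.

Our setting throughout is that of Wills \cite{Wil25}.
\begin{itemize}
\item $K$ is an imaginary quadratic field of class number one, $E/K$ is an elliptic curve with complex multiplication by $\OO_K$, and $X=E\times E$.
\item $p=\pi\bar\pi\ge5$ is a prime that splits in $K$, and $E$ has good reduction at the places $v=(\pi)$ and $\bar v=(\bar\pi)$.
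\item $p$ divides $|\bar E(\F_p)|$, where $\bar E$ is the reduction of $E$ at $v$.
\end{itemize}
The bound on $p$ and the good reduction are in force in \cite[\S\S3.4--5]{Wil25}, although the introduction there does not list them. Remark~\ref{rem:hyp} determines how far they can be relaxed.

Put $L_0=K(E[\pi])$ and fix a non-zero point $A\in E[\pi]$. Fix also an equation $y^2=f(x)=x^3+a_4x+a_6$ for $E$, with $a_4,a_6\in\OO_K$ and with good reduction at $v$. For points $P,Q$ of $E$, the \emph{symbol} $\{P,Q\}$ is the class of the zero-cycle $[P,Q]-[P,O]-[O,Q]+[O,O]$ on $X$. The first result contains \cite[Theorem 1.1]{Wil25}.

\begin{theorem}[cf.\ Theorems \ref{thm:local} and \ref{thm:main}]\label{thm:intro1}
For $P\in E(K)$, the symbol $\{A,P\}\in F^2(X_{L_0})$ has non-zero image under $\Delta$ if and only if $P\notin\pi E(K_v)$. Whether or not such a point exists, infinitely many quadratic extensions $L/L_0$ carry a point $Q\in E(L)$ with $\Delta\{A,Q\}\neq0$.
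\end{theorem}

The second is the main theorem of that paper \cite[Theorems 1.2 and 5.2]{Wil25}. We allow an arbitrary initial cycle and name the fields.

\begin{theorem}[cf.\ Theorem \ref{thm:main}]\label{thm:intro2}
Suppose that some $z\in F^2(X_{L_0})$ has $\Delta(z)\ne0$. Then there are infinitely many quadratic extensions $L/L_0$ such that, for $Y=X_L$, the middle term of \eqref{eq:complex} is $(\Z/p)^2$, with basis $\Delta(z_L)$, $\Delta\{A,Q\}$ for an explicit point $Q\in E(L)$. In particular $\Delta$ is surjective and \eqref{eq:complex} is exact. One may take
\[
L=L_0\Big(\sqrt{q\,(1+a_4p^4q^2+a_6p^6q^3)}\Big),\qquad x(Q)=\frac1{p^2q},
\]
for any prime $q\equiv1\pmod p$ that is unramified in $K$.
\end{theorem}

The choice of cycles is not ours. Gazaki \cite{GK24} used the symbols $\{A,P\}$ over $L_0$. Wills adjoined the quadratic point $Q$, and obtained linear independence from its change of sign under conjugation. His local analysis goes through Somekawa $K$-groups, Kawachi's comparison of the filtrations on formal groups and on units, ramification breaks, and structure theorems from \cite{RS00,Hir16,GL22,GK24}. He then finds $Q$ by studying kernel polynomials, and concludes with Siegel's theorem.

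The proof below needs none of these tools. It differs in three places.
\begin{enumerate}
\item The upper bound on the local groups comes from a counting argument (Theorem~\ref{thm:inj}). The bound itself is known; see \cite[Remark 4.5.8]{RS00}, \cite[Theorem A]{MR09} and \cite{Hir16}. Our first two steps adapt Tate's argument for $K_2$ \cite[\S4]{Tat76}, and the first also appears in \cite{MR09,Hir16}. The remaining step concerns norms from extensions, for which \cite{Hir16} uses an induction on wild ramification. We make one unramified base change and count units.
\item The non-vanishing of $\{A,P\}$ is read off from the norm group of $\Q_p(E[\pi^2])/\Q_p$ (Theorem~\ref{thm:local}). As $A$ is torsion, the same computation determines the completed local group. The idea of bounding that group by means of a torsion generator comes from \cite{GL22}.
\item The point $Q$ is written down, and the fields are told apart by ramification at $q$.
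\end{enumerate}

Section~\ref{sec:symbols} sets up the symbols and disposes of the places away from $p$. Section~\ref{sec:adelic} bounds the groups at the places above $p$, and Section~\ref{sec:nontrivial} finds a generator above $v$. Section~\ref{sec:global} contains the global argument and an example.

\subsection{Notation and standard facts}

For a field $k\supseteq K$ we write
\[
T(k)=F^2(X_k),\qquad V(k)=T(k)/p,\qquad \widehat T(k)=\varprojlim_n T(k)/p^n .
\]
Thus $V(k)=0$ implies $\widehat T(k)=0$, and the middle term of \eqref{eq:complex} for $X_L$ is $\prod_w\widehat T(L_w)$. We write $N_{\ell/k}$ for the norm on field elements, on points and on cycles. A \emph{local field} is a finite extension of the completion of $K$ at a finite place.

We let $\alpha\in\OO_K$ act on $E$ so that it multiplies invariant differentials by $\alpha$; the dual isogeny is $\bar\alpha$. If $E$ has good reduction over a local field $k$, with smooth proper model $\EE/\OO_k$, then $\EE[\alpha]$ and $\EE[\bar\alpha]$ are Cartier dual for $\alpha\neq0$, and $\alpha\colon\EE\to\EE$ is finite \'etale when $\alpha\in\OO_k^\times$. We also use the following classical results, in which $k$ is a local field.
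\begin{itemize}
\item[(F1)] If $k$ has residue characteristic different from $p$ and $E[p]\subseteq E(k)$, then $E$ has good reduction over $k$. This holds because CM curves have potentially good reduction and $p\ge3$ \cite{ST68}.
\item[(F2)] If $E$ has good reduction over $k$, then $H^1_{\mathrm{fppf}}(\OO_k,\EE)=0$, and $N_{m/k}\colon E(m)\to E(k)$ is onto for every finite unramified $m/k$. Both follow from Lang's theorem and Hensel's lemma; see \cite[\S4]{Maz72}.
\item[(F3)] If $k\supseteq\Q_p(\mu_p)$, the Hilbert symbol $(a,b)_k=a\cup b\in H^2(k,\mu_p^{\otimes2})\cong\Z/p$ is a non-degenerate pairing on $k^\times/p$. It vanishes exactly when $b$ is a norm from $k(a^{1/p})$ \cite[XIV, \S2]{Ser79}.
\item[(F4)] If $M/k$ is abelian and totally ramified, the units of $k$ that are norms from $M$ form an open subgroup of index $[M:k]$ in $\OO_k^\times$ \cite[XIII, \S4]{Ser79}.
\item[(F5)] For a finite Galois module $W$ killed by $p$, the group $H^2(k,W)$ is dual to the group of Galois-equivariant maps $W\to\mu_p$ \cite[II, \S5.2]{Ser97}.
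\end{itemize}

\section{Reduction to symbols}\label{sec:symbols}

\subsection{Generators and the Galois symbol}

Let $k\supseteq K$ be a field. The symbol $\{P,Q\}_k\in T(k)$ is the external product of $[P]-[O]$ and $[Q]-[O]$. Since $P\mapsto[P]-[O]$ is an isomorphism $E(k)\to\Pic^0(E_k)$ compatible with norms, the symbol is bilinear and satisfies the projection formula
\begin{equation}\label{eq:proj}
N_{\ell/k}\{P,Q\}_\ell=\{P,N_{\ell/k}Q\}_k\qquad(P\in E(k),\ Q\in E(\ell)),
\end{equation}
and likewise with the entries exchanged.

\begin{lemma}\label{lem:gen}
The group $T(k)$ is generated by the classes $N_{\ell/k}\{P,Q\}_\ell$ with $\ell/k$ finite. Restriction $V(k)\to V(k')$ is injective if $[k':k]$ is prime to $p$, in particular for $k'=k(E[p])$.
\end{lemma}

\begin{proof}
(Cf.\ \cite[Lemma 1.7.1]{MR09}.) Define $e_1,e_2\colon X\to X$ by $e_1(P,Q)=(P,O)$ and $e_2(P,Q)=(O,Q)$. The operator $(1-e_{1*})(1-e_{2*})$ sends a closed point $(P,Q)$ with residue field $\ell$ to $N_{\ell/k}\{P,Q\}_\ell$. It is the identity on $T(k)$, because both projections to $\CH_0(E_k)$ kill $T(k)$. This proves the first claim.

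Restriction followed by the norm is multiplication by $[k':k]$, which gives the second. Finally, $\Gal(k(E[p])/k)$ embeds in $(\OO_K/p)^\times$, a group of order $(p-1)^2$.
\end{proof}

Let $\delta\colon E(k)/\pi\hookrightarrow H^1(k,E[\pi])$ be the Kummer map. There is a homomorphism, compatible with restriction,
\[
s\colon V(k)\to H^2(k,E[\pi]^{\otimes2}),\qquad s\{P,Q\}_k=\delta(P)\cup\delta(Q).
\]
To construct it, let $t\in H^1_{\text{\'et}}(E,E[\pi])$ be the class of the covering $\pi\colon E\to E$, whose value at $P$ is $\delta(P)$. Put $\beta=\pr_1^*t\cup\pr_2^*t$, and send a closed point $\xi$ of $X_k$ to $\cor_{k(\xi)/k}\beta(\xi)$. That this respects rational equivalence can be checked over $k(E[p])$, since restriction to that field is injective on the target. There $E[\pi]^{\otimes2}\cong\mu_p$, and the map is the usual pairing of $\CH_0$ with the Brauer class of $\beta$.

\subsection{The places away from $p$}

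The next argument is standard; compare \cite[\S3]{RS00}.

\begin{lemma}\label{lem:unr}
Let $E$ have good reduction over a local field $k$, and write $p=\alpha\gamma$ in $\OO_K$ with $\alpha\in\OO_k^\times$. Then $\{\gamma P,Q\}_k=\{Q,\gamma P\}_k=0$ in $V(k)$ for all $P,Q\in E(k)$.
\end{lemma}

\begin{proof}
As $\alpha$ is finite \'etale on $\EE$, we have $P=\alpha P'$ with $P'$ defined over a finite unramified extension $m/k$. By (F2), $Q=N_{m/k}Q'$ for some $Q'\in E(m)$. Then \eqref{eq:proj} gives $\{\gamma P,Q\}_k=p\,N_{m/k}\{P',Q'\}_m$. The other symbol is treated in the same way.
\end{proof}

\begin{corollary}\label{cor:away}
If $k$ is a local field of residue characteristic different from $p$, then $V(k)=0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:gen} and (F1) we may assume good reduction. Lemma~\ref{lem:unr} with $\gamma=1$, applied over each finite $\ell/k$, kills every generator.
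\end{proof}

\section{The Albanese kernel at the places above $p$}\label{sec:adelic}

Let $k$ be a finite extension of $K_v=\Q_p$. For $\ell/k$ finite put $U_\ell=\OO_\ell^\times/p$. This is a subgroup of index $p$ in $\ell^\times/p$, and it has order $p^{[\ell:\Q_p]+1}$ if $\mu_p\subset\ell$.

\begin{lemma}\label{lem:units}
Suppose that $E[\bar\pi]\subseteq E(k)$. Then there is an isomorphism $\EE[\pi]\cong\mu_p$ over $\OO_k$. Through it, $\delta$ gives isomorphisms $E(\ell)/\pi\cong U_\ell$ for all finite $\ell/k$, compatible with restrictions and norms.
\end{lemma}

\begin{proof}
The group scheme $\EE[\bar\pi]$ is \'etale with constant generic fibre, so it is $\Z/p$, and its dual $\EE[\pi]$ is $\mu_p$. The flat cohomology of $0\to\mu_p\to\EE\xrightarrow{\pi}\EE\to0$ and (F2) give $E(\ell)/\pi\cong H^1_{\mathrm{fppf}}(\OO_\ell,\mu_p)=U_\ell$. On the generic fibre this map is $\delta$, which commutes with restriction and corestriction.
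\end{proof}

\begin{theorem}\label{thm:inj}
The map $s\colon V(k)\to H^2(k,E[\pi]^{\otimes2})$ is injective.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gen} we may replace $k$ by any extension of degree prime to $p$, so assume $E[p]\subseteq E(k)$. Then $\mu_p\subset k$. Let $\ell/k$ be finite. By Lemma~\ref{lem:unr} with $\gamma=\pi$, the class of $\{P,Q\}_\ell$ in $V(\ell)$ depends only on $P$ and $Q$ modulo $\pi E(\ell)$. Lemma~\ref{lem:units} therefore turns the symbol into a bilinear map
\[
\langle\ ,\ \rangle_\ell\colon U_\ell\times U_\ell\to V(\ell),\qquad s\langle a,b\rangle_\ell=(a,b)_\ell,
\]
which satisfies the projection formula.

\smallskip\noindent
\emph{Step 1: if $(a,b)_\ell=0$, then $\langle a,b\rangle_\ell=0$.}
Represent $a$ and $b$ by units and put $m=\ell(a^{1/p})$. By (F3), $b=N_{m/\ell}b'$ for some $b'$, which must be a unit. Hence $\langle a,b\rangle_\ell=N_{m/\ell}\langle a,b'\rangle_m$. This is zero because $a$ is trivial in $U_m$.

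\smallskip\noindent
\emph{Step 2: if $(a,b)_\ell\ne0$, then every $\langle a',b'\rangle_\ell$ equals $\langle a,b^n\rangle_\ell$ for some $n$.}
By Step 1 we may assume $(a',b')\neq0$. A group is not the union of two proper subgroups, so some $c\in U_\ell$ has $(a,c)\neq0$ and $(a',c)\ne0$. In the list
\[
\langle a,b\rangle,\quad\langle a,c\rangle,\quad\langle a',c\rangle,\quad\langle a',b'\rangle
\]
all four Hilbert symbols are non-zero, and neighbours share an entry. So each term is a multiple of the one before. For example, $(a,c)=j(a,b)$ for some $j$, whence $(a,cb^{-j})=0$, and Step 1 gives $\langle a,c\rangle=j\langle a,b\rangle$.

\smallskip\noindent
\emph{Step 3: removing the norms.}
Let $z=\sum_iN_{\ell_i/k}\langle a_i,b_i\rangle_{\ell_i}$ satisfy $s(z)=0$. Choose a prime $r$ larger than $p$ and than every $[\ell_i:k]$, and let $k'/k$ be unramified of degree $r$. Each $\ell_i\otimes_kk'$ is a field, and norms commute with base change. Replacing $k$ by $k'$ and $\ell_i$ by $\ell_i\otimes_kk'$, we may thus assume
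\[
|U_k|\ge p^{r+1}>p\,[\ell_i:k]\quad\text{for all }i.
\]
Fix $i$ and write $\ell=\ell_i$. By Kummer theory the kernel of $U_k\to U_\ell$ has order at most $[\ell:k]$. By (F3) the orthogonal complement of $U_\ell$ in $\ell^\times/p$ has order $p$. So at most $p\,[\ell:k]$ elements of $U_k$ are orthogonal to $U_\ell$, and there exist $a\in U_k$ and $b\in U_\ell$ with $(a,b)_\ell\ne0$. Step 2 now gives
\[
N_{\ell/k}\langle a_i,b_i\rangle_\ell=N_{\ell/k}\langle a,b^n\rangle_\ell=\langle a,N_{\ell/k}b^n\rangle_k .
\]
Thus $z$ is a sum of symbols over $k$. By Steps 1 and 2 it is a single symbol, and since $s(z)=0$, Step 1 gives $z=0$.
\end{proof}

\begin{corollary}\label{cor:bound}
Let $k$ be a finite extension of $K_v$ or of $K_{\bar v}$. Then $|V(k)|\le p$, and $V(k)=0$ unless the Galois modules $E[\pi]$ and $E[\bar\pi]$ are isomorphic over $k$.
\end{corollary}

\begin{proof}
We have $\Hom(E[\pi],\mu_p)\cong E[\bar\pi]$. So by (F5) the target of $s$ is dual to the group of equivariant maps $E[\pi]\to E[\bar\pi]$. This settles the case of $K_v$. The hypothesis on $|\bar E(\F_p)|$ has not been used so far, so we may exchange $\pi$ and $\bar\pi$.
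\end{proof}

\begin{corollary}\label{cor:middle}
If $L/L_0$ has degree at most $2$, the middle term of \eqref{eq:complex} for $X_L$ is $\prod_{w\mid v}\widehat T(L_w)$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:away} it remains to treat a place $w\mid\bar v$. The module $E[\pi]$ is unramified at $\bar v$, so $L_w/\Q_p$ has ramification index at most $2<p-1$, and $\mu_p\not\subset L_w$. Over $L_w$, then, $E[\pi]$ is trivial while $E[\bar\pi]\cong\mu_p$ is not. Corollary~\ref{cor:bound} gives $V(L_w)=0$.
\end{proof}

\section{Non-trivial symbols above $v$}\label{sec:nontrivial}

We now use the hypothesis $p\mid|\bar E(\F_p)|$. Since $\bar\pi$ is \'etale at $v$, reduction identifies $E[\bar\pi]$ with the $p$-torsion of $\bar E(\bar\F_p)$, which by hypothesis is rational. Hence $E[\bar\pi]\subseteq E(\Q_p)$, and Lemma~\ref{lem:units} applies over $K_v=\Q_p$. In particular
\[
k_0:=K_v(E[\pi])=\Q_p(\mu_p).
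\]
As $[L_0:K]\le p-1=[k_0:K_v]$, the field $L_0$ has a single place above $v$, with completion $k_0$.

\begin{lemma}\label{lem:formal}
If $R\in E(\Q_p)$ and $\ord_vx(R)=-2$, then $R\notin\pi E(\Q_p)$.
\end{lemma}

\begin{proof}
Let $E_n\subset E(\Q_p)$ consist of $O$ and the points with $\ord_vx\le-2n$. The formal logarithm identifies $E_n$ with $p^n\Z_p$ for $n\ge1$, and the endomorphism $\pi$ with multiplication by $\pi$ \cite[IV.6, VII.2]{Sil09}. So $\pi E_1=E_2$. On $\bar E$ the isogeny $\pi$ is inseparable of degree $p$, hence injective on points. Therefore $R=\pi R'$ would force $R'\in E_1$, and then $R\in E_2$.
\end{proof}

\begin{theorem}\label{thm:local}
We have $\widehat T(k_0)=V(k_0)\cong\Z/p$. For $R\in E(\Q_p)$, the symbol $\{A,R\}_{k_0}$ is non-zero in this group if and only if $R\notin\pi E(\Q_p)$.
\end{theorem}

\begin{proof}
Choose $B$ with $\pi B=A$. It generates $E[\pi^2]\cong\Z/p^2$, so
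\[
M:=\Q_p(E[\pi^2])=k_0(B)=k_0\big(\delta(A)^{1/p}\big),
\]
and $\Gal(M/\Q_p)$ embeds in $(\Z/p^2)^\times$. The module $E[\pi^2]$ is Cartier dual to the unramified module $E[\bar\pi^2]$, so inertia acts on it by the cyclotomic character modulo $p^2$. Hence $M/\Q_p$ is abelian and totally ramified of degree $p(p-1)$. By (F4), the units that are norms from $M$ form the unique open subgroup of that index in $\Z_p^\times$, which is $1+p^2\Z_p$.

Take any $R\notin\pi E(\Q_p)$. By Lemma~\ref{lem:units} such points exist, and $\delta(R)$ is represented by a unit $u\in\Z_p^\times$ that is not a $p$-th power. Then
\[
N_{k_0/\Q_p}(u)=u^{p-1}\notin1+p^2\Z_p,
\]
so $u$ is not a norm from $M$ to $k_0$. By (F3), $s\{A,R\}=(\delta(A),u)_{k_0}\neq0$.

Corollary~\ref{cor:bound} now shows that $V(k_0)\cong\Z/p$ and $T(k_0)=\Z\{A,R\}+pT(k_0)$. Multiplying by $p$ and using $pA=O$, we get $pT(k_0)=p^2T(k_0)$. Hence $\widehat T(k_0)=V(k_0)$. Finally, for $R\in\pi E(\Q_p)$ the symbol vanishes in $V(k_0)$ by Lemma~\ref{lem:unr}.
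\end{proof}

Together with Corollary~\ref{cor:middle}, this proves the first assertion of Theorem~\ref{thm:intro1}.

\begin{remark}\label{rem:compare}
In \cite[Theorem 5.2]{Wil25} the hypothesis on $P$ is given in coordinates. It says that $|\bar E(\F_p)|=p$, and that either $\ord_vx(P)=-2$, or $x(P)$ is $v$-integral and $\phi(x(P))\not\equiv0\pmod{p^2}$. Here $\phi$ is the kernel polynomial of $\bar\pi$; the last condition appears there as a Taylor expansion.

Both cases give $P\notin\pi E(\Q_p)$, so that $z=\{A,P\}$ satisfies our hypothesis. The first case is Lemma~\ref{lem:formal}. In the second, let $S\in E[\bar\pi]$ have the same reduction as $P$. The roots of $\phi$ are distinct modulo $p$, so $\ord_v(x(P)-x(S))=1$, while $y(P)+y(S)\equiv2y(S)$ is a unit. The line through $P$ and $-S$ thus has slope of valuation $-1$, and $\ord_vx(P-S)=-2$. Since $S\in\pi E[\bar\pi]\subseteq\pi E(\Q_p)$, Lemma~\ref{lem:formal} applies again.
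\end{remark}

\section{An infinite family of local-to-global principles}\label{sec:global}

\begin{proposition}\label{prop:sign}
Let $x_0\in K$ be such that $f(x_0)$ is a square in $K_v$ but not in $K$, and such that the two points $\pm R\in E(K_v)$ with abscissa $x_0$ lie outside $\pi E(K_v)$. Put $L=L_0(\sqrt{f(x_0)})$ and $Q=(x_0,\sqrt{f(x_0)})\in E(L)$. Then $[L:L_0]=2$, the middle term of \eqref{eq:complex} for $X_L$ is $(\Z/p)^2$, and $\Delta\{A,Q\}_L\ne0$. If $z\in T(L_0)$ has $\Delta(z)\neq0$, then $\Delta(z_L)$ and $\Delta\{A,Q\}_L$ form a basis.
\end{proposition}

\begin{proof}
The field $K(\sqrt{f(x_0)})$ has two places above $v$ and $L_0$ has only one, so $[L:L_0]=2$. The places of $L$ above $v$ are given by the two extensions to $L$ of the embedding $L_0\to k_0$, and these send $Q$ to $R$ and to $-R$. By Corollary~\ref{cor:middle} and Theorem~\ref{thm:local}, the middle term is $\widehat T(k_0)^2\cong(\Z/p)^2$, and
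\[
\Delta\{A,Q\}_L=(c,-c),\qquad\Delta(z_L)=(c',c'),
\]
where $c=\{A,R\}_{k_0}\neq0$ and $c'=\Delta(z)\in\widehat T(k_0)$. As $p$ is odd, these vectors are independent when $c'\ne0$.
\end{proof}

The next statement completes the proofs of Theorems~\ref{thm:intro1} and~\ref{thm:intro2}.

\begin{theorem}\label{thm:main}
Let $q\equiv1\pmod p$ be a prime unramified in $K$, and put
\[
d_q=q\,(1+a_4p^4q^2+a_6p^6q^3).
\]
Then Proposition~\ref{prop:sign} applies to $x_0=1/(p^2q)$, with $L=L_q:=L_0(\sqrt{d_q})$, and there are infinitely many distinct fields $L_q$. If some $z\in T(L_0)$ has $\Delta(z)\ne0$, then for every $X_{L_q}$ the map $\Delta$ is onto $(\Z/p)^2$ and \eqref{eq:complex} is exact.
\end{theorem}

\begin{proof}
We have $f(x_0)=d_q/(p^3q^2)^2$. Since $d_q\equiv1\pmod p$, it is a square in $K_v$. Since $d_q$ has valuation $1$ at the primes of $K$ above $q$, it is not a square in $K$, and $q$ ramifies in $L_q$. Also $\ord_vx_0=-2$, so Lemma~\ref{lem:formal} supplies the remaining hypothesis of Proposition~\ref{prop:sign}.

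There are infinitely many such $q$, and only finitely many primes ramify in a given number field. So infinitely many of the $L_q$ are distinct. The last assertion follows from Proposition~\ref{prop:sign}, because \eqref{eq:complex} is a complex.
\end{proof}

\begin{remark}\label{rem:hyp}
Keep the hypotheses at $v$, but let $p$ be any odd split prime and allow bad reduction at $\bar v$. (For $p=3$, allow a term $a_2x^2$ in $f$, which adds $a_2p^2q$ to the second factor of $d_q$.) Then Theorem~\ref{thm:intro2} remains true provided that
\begin{equation}\tag{$*$}
\mu_p\not\subset k_1:=K_{\bar v}(E[\pi]).
\end{equation}
Indeed, $E$ is the twist, by a character $\eta$ with values in $\OO_K^\times$, of a curve with good reduction at $\bar v$ \cite[Corollary 5.22]{Rub99}. Inertia at $\bar v$ acts on $E[\pi]$ through $\eta$, and $\OO_K^\times$ injects into $(\OO_K/\pi)^\times$. So $E$ has good reduction over $k_1$. As $d_q$ is a square in $K_{\bar v}$, every completion of $L_0$ or $L_q$ above $\bar v$ is $k_1$. Under $(*)$ the proof of Corollary~\ref{cor:middle} therefore applies to these fields, and nothing else changes. The description of inertia also shows that $(*)$ can fail only if $E$ has bad reduction at $\bar v$ and $p-1$ divides $|\OO_K^\times|$.

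The conclusion does not extend further. If $(*)$ fails, then $E[p]\subseteq E(k_1)$. The Hilbert symbol is non-zero on $U_{k_1}$, because $|U_{k_1}|>p$. So $V(k_1)\ne0$ by Lemma~\ref{lem:units}, and the middle term is larger than $(\Z/p)^2$ for every $L$ as in Proposition~\ref{prop:sign}. (Fields with $\Delta$ surjective still exist, for a trivial reason. If $p$ splits completely in $L$, the argument of Corollary~\ref{cor:bound} shows that the middle term is zero, as the cyclotomic character of $\Q_p$ modulo $p$ is not the square of an $\F_p^\times$-valued character.) If $p=2$, then $E[\pi]^{\otimes2}\cong\mu_2$ over $K$, so $\beta$ defines a class in $\Br(X)$. By the same count it pairs non-trivially with a local symbol above $v$. Thus $\varepsilon\neq0$, and $\Delta$ is not surjective for any $L$.
\end{remark}

\begin{example}
Let $K=\Q(i)$, $p=5$, $\pi=2+i$, and let $E$ be the curve $y^2=x^3+3x$, which has $10$ points over $\F_5$. For $P=(1,2)$ we have $2P=(1/4,-7/8)$ and $-iP=(-1,-2i)$. The line through these two points has slope $(-7+16i)/10$, which has valuation $-1$ at $v$ because $i\equiv-2\pmod\pi$. Hence $\ord_vx(\bar\pi P)=-2$, and Lemma~\ref{lem:formal} gives $P\notin\pi E(K_v)$. So for every prime $q\equiv1\pmod5$, the complex \eqref{eq:complex} is exact over
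\[
L=K\Big(E[2+i],\ \sqrt{q\,(1+1875q^2)}\Big).
\]
Its middle term is $(\Z/5)^2$, generated by $\Delta\{A,P\}$ and $\Delta\{A,Q\}$ with $x(Q)=1/(25q)$.
\end{example}

\end{document}
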